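\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SO}{\mathsf{SO}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Homogeneous hypersurfaces in quaternionic hyperbolic spaces]
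{A short proof of the classification of homogeneous hypersurfaces in quaternionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the classification of protohomogeneous subspaces of $\H^n$, by which D\'iaz-Ramos, Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez determined the cohomogeneity one actions on quaternionic hyperbolic spaces. The same argument classifies all real subspaces of $\H^n$ with constant quaternionic K\"ahler angle.
\end{abstract}

\maketitle

\section{Introduction}

The most symmetric hypersurfaces of a Riemannian manifold are the homogeneous ones, that is, the principal orbits of isometric actions of cohomogeneity one. In real hyperbolic spaces they have been known since the work of Cartan~\cite{Ca38}. Berndt and Tamaru~\cite{BT07}, building on~\cite{BB01,BT03}, found all of them in complex hyperbolic spaces and in the Cayley hyperbolic plane. For the quaternionic hyperbolic space $\H H^{n+1}$ they reduced the question to one about real subspaces of $\H^n$. Further examples appeared in~\cite{DD13}, and the problem was solved by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez~\cite{DDR21}. Their theorem has since been used in higher rank~\cite{So21,DDO22,SS25}, and we know of no proof other than the original one. The purpose of this article is to give a simpler proof.

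\medskip

We regard $\H^n$, $n\geq 1$, as a right quaternionic vector space, on which $\Sp(1)\Sp(n)$ acts by $(q,A)\cdot v=Av\bar q$. Two real subspaces are \emph{congruent} if an element of this group maps one onto the other. A non-zero real subspace $V$ is \emph{protohomogeneous} if its stabilizer in $\Sp(1)\Sp(n)$ is transitive on the unit sphere of $V$. If $\dim V\geq 2$ the sphere is connected, so it is equivalent to ask for a connected transitive subgroup, as in~\cite{DDR21}. Lines count as protohomogeneous both there and here.

For $a\in\im\H$ and $v\in V$, let $P_av$ be the orthogonal projection of $va$ onto $V$. If $v$ is a unit vector, the quadratic form $a\mapsto|P_av|^2$ on $\im\H$ has eigenvalues $\cos^2\varphi_1$, $\cos^2\varphi_2$, $\cos^2\varphi_3$ for a unique triple in
\[
\Lambda=\{(\varphi_1,\varphi_2,\varphi_3):0\leq\varphi_1\leq\varphi_2\leq\varphi_3\leq\pi/2\}.
\]
When this triple is the same for all $v$, one says that $V$ has \emph{constant quaternionic K\"ahler angle} $(\varphi_1,\varphi_2,\varphi_3)$; see~\cite{BB01}. Protohomogeneous subspaces have this property, and the main theorem of~\cite{DDR21} lists them by their angles.

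\begin{theoremA}
For $1\leq k\leq 4n$, the set $\mathcal{M}_{k,n}$ of congruence classes of $k$-dimensional protohomogeneous subspaces of $\H^n$ is given by the table below. Each class is labelled by its quaternionic K\"ahler angle, and a factor $\mathbb{Z}_2$ means that exactly two classes have that angle.

\begin{center}
\small\upshape
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lllll}
\hline
$\mathcal{M}_{k,n}$ & $k\leq n$ & $n<k\leq\frac{4n}{3}$ & $\frac{4n}{3}<k\leq 2n$ & $k>2n$\\
\hline
$k\equiv 0\pmod 4$ & $(\g{R}_4^+\setminus\g{R}_4^-)\sqcup(\g{R}_4^-\times\mathbb{Z}_2)$ & $\g{S}$ & $\{(0,\varphi,\varphi)\}_{\varphi\in[0,\frac\pi2]}$ & $\{(0,0,0)\}$\\
$k\equiv 2\pmod 4$ & $\{(\varphi,\frac\pi2,\frac\pi2)\}_{\varphi\in[0,\frac\pi2]}$ & $\{(0,\frac\pi2,\frac\pi2)\}$ & $\{(0,\frac\pi2,\frac\pi2)\}$ & $\emptyset$\\
$k\neq 3$ odd & $\{(\frac\pi2,\frac\pi2,\frac\pi2)\}$ & $\emptyset$ & $\emptyset$ & $\emptyset$\\
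$k=3$ & $(\g{R}_3^+\setminus\g{R}_3^-)\sqcup(\g{R}_3^-\times\mathbb{Z}_2)$ & $\emptyset$ & $\{(\varphi,\varphi,\frac\pi2)\}_{\varphi\in\{0,\frac\pi3\}}$ & $\{(0,0,\frac\pi2)\}$\\
\hline
\end{tabular}
\end{center}
Here
\begin{align*}
\g{R}_3^+&=\{(\varphi,\varphi,\pi/2):0\leq\varphi\leq\pi/2\},\\
\g{R}_3^-&=\{(\varphi,\varphi,\pi/2):\pi/3\leq\varphi<\pi/2\},\\
\g{R}_4^+&=\{(\varphi_1,\varphi_2,\varphi_3)\in\Lambda:\cos\varphi_1+\cos\varphi_2-\cos\varphi_3\leq 1\},\\
\g{R}_4^-&=\{(\varphi_1,\varphi_2,\varphi_3)\in\Lambda:\cos\varphi_1+\cos\varphi_2+\cos\varphi_3\leq 1,\ \varphi_3\neq\pi/2\},\\
\g{S}&=\{(\varphi_1,\varphi_2,\varphi_3)\in\Lambda:\cos\varphi_1+\cos\varphi_2\pm\cos\varphi_3=1\text{ for some choice of sign}\}.
\end{align*}
\end{theoremA}

The proof in~\cite{DDR21} first restricts the possible angles by Steenrod's theorem on distributions on spheres. For $k\geq 5$ it then uses the results of Montgomery, Samelson and Borel on transitive actions on spheres to show that $|P_av|$ does not depend on the unit vector $v$. This makes $V$ a Clifford module and reduces the problem to dimensions $3$ and $4$. These two cases are settled by long computations in adapted bases, together with the partial classifications in~\cite{BB01,BT07}.

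We keep two ideas from~\cite{DDR21}: the splitting of $V$ as a Clifford module, and the sign that distinguishes its two kinds of four-dimensional summands. The other steps are replaced by two observations.

First, the eigenline of a simple extreme eigenvalue of $a\mapsto|P_av|^2$ defines a map $\Sph^{k-1}\to\R P^2$ whose non-empty fibres are great spheres. For $k\geq 4$ this map turns out to be constant, essentially because $\Sph^{k-1}$ is simply connected and $\R P^2$ is not. Thus the Clifford relations hold for every $k\neq 3$, and no group is needed to obtain them.

Second, we classify the restriction to $V$ of the Hermitian form of $\H^n$, and only afterwards ask which forms occur for a given $n$. All the inequalities and dimension bounds in Theorem~A are then read off from one real symmetric $4\times 4$ matrix and its principal submatrices.

The resulting proof of Theorem~A uses only linear algebra, the constant rank theorem and the lifting property of $\Sph^2\to\R P^2$. Both observations have precedents. Yiu~\cite{Yi86} made use of the fact that quadratic maps between spheres have great spheres as fibres. Describing vectors by their Gram matrix is classical, and Vaccaro~\cite{Va21} used the restricted Hermitian form to study the $\Sp(n)$-orbits of isoclinic subspaces, which are those where $|P_av|$ is assumed to be independent of the unit vector $v$.

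\medskip

As in~\cite{DDR21}, two geometric results follow when Theorem~A and its proof are combined with the earlier papers~\cite{BB01,BT03,BT07,DD13}. We state what we need from those papers in~\S\ref{subsec:actions}, where the groups $N$, $K$ and $H_V$ are also defined.

\begin{theoremB}
The orbit equivalence classes of cohomogeneity one actions on $\H H^{n+1}$ are in bijection with
\[
\{N,K,\mathsf{SU}(1,n+1)\}\sqcup\bigsqcup_{k=1}^{4n}\mathcal{M}_{k,n}.
\]
The principal orbits of the first three groups are horospheres, geodesic spheres, and tubes around a totally geodesic $\C H^{n+1}$, respectively. The class of $V$ in $\mathcal{M}_{k,n}$ corresponds to the action of $H_V$.
\end{theoremB}

\begin{theoremC}
If $n\geq 7$, then $\H H^{n+1}$ contains uncountably many pairwise non-congruent isoparametric families whose hypersurfaces have constant principal curvatures and are not homogeneous.
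\end{theoremC}

Our argument starts from the constancy of the angle alone, so it classifies all subspaces with constant quaternionic K\"ahler angle. This problem is mentioned in~\cite{BT07,DD13}. In dimensions $8,12,16,\dots$, the classification in~\cite{DDR21} assumes protohomogeneity. We show in Corollary~\ref{cor:nonproto} that the non-protohomogeneous examples constructed there are the only ones.

The plan of the article is the following. Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:spheres} we carry out the argument with great spheres, and in Section~\ref{sec:normal} we derive normal forms for the subspaces with constant quaternionic K\"ahler angle. Theorem~C is proved in Section~\ref{sec:inhomogeneous}, and Theorems~A and~B in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We begin with the geometric results needed for Theorems~B and~C, which play no role in the proof of Theorem~A. Then we set up the linear algebra. Throughout, $e_0=1$, $e_1$, $e_2$, $e_3=e_1e_2$ is the standard basis of $\H$, and dimensions are real.

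\subsection{Cohomogeneity one actions on quaternionic hyperbolic spaces}\label{subsec:actions}\hfill

Write $\H H^{n+1}=G/K$, where $G=\Sp(1,n+1)$ and $K=\Sp(1)\times\Sp(n+1)$ fixes a point~$o$. Let $G=KAN$ be an Iwasawa decomposition. The Lie algebra of $AN$ is $\g{a}\oplus\g{g}_\alpha\oplus\g{g}_{2\alpha}$, and the centralizer $K_0$ of $\g{a}$ in $K$ acts on $\g{g}_\alpha\cong\H^n$ as $\Sp(1)\Sp(n)$. The isometries fixing $o$ act as $\Sp(1)\Sp(n+1)$ on the tangent space $(\g{a}\oplus\g{g}_{2\alpha})\oplus\g{g}_\alpha\cong\H\oplus\H^n$.

Let $V\neq 0$ be a real subspace of $\g{g}_\alpha$, with orthogonal complement $\g{g}_\alpha\ominus V$ and normalizer $N_{\g{k}_0}(V)$ in the Lie algebra of $K_0$. We denote by $S_V$ and $H_V$ the connected subgroups of $G$ with Lie algebras
\[
\g{s}_V=\g{a}\oplus(\g{g}_\alpha\ominus V)\oplus\g{g}_{2\alpha}
\qquad\text{and}\qquad
N_{\g{k}_0}(V)\oplus\g{s}_V.
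\]
They have the same orbit $F_V$ through $o$, and its normal space at $o$ is $V$. This orbit is totally geodesic exactly when $V$ has constant quaternionic K\"ahler angle $(0,0,0)$, by~\cite[\S4.1]{DD13}. In that case $F_V=\H H^{n+1-l}$, where $\dim V=4l$.

The next statement combines results of~\cite{BB01,BT03,BT07}. It can be found in~\cite[Section~4]{BT07}, where part (iii) is Theorem~4.1.

\begin{theorem}\label{th:BT}
A cohomogeneity one action on $\H H^{n+1}$ has at most one singular orbit. Up to orbit equivalence, the following holds.
\begin{enumerate}[{\rm (i)}]
\item There are exactly two actions without singular orbit: that of $N$, and that of $S_V$ for a line $V$.
\item There is exactly one action whose singular orbit is a given one of the totally geodesic submanifolds $\{o\},\H H^1,\dots,\H H^n,\C H^{n+1}$. No other action has a totally geodesic singular orbit.
\item If $V$ is protohomogeneous and $\dim V\geq 2$, then $H_V$ acts with cohomogeneity one and singular orbit $F_V$. All actions with a non-totally geodesic singular orbit arise in this way, and two of them are orbit equivalent if and only if the corresponding subspaces are congruent.
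\end{enumerate}
\end{theorem}

For Theorem~C we will use~\cite[Theorem~4.5]{DD13}, which in our setting reads as follows.

\begin{theorem}\label{th:DD}
The tubes around $F_V$ form an isoparametric family of hypersurfaces. Their principal curvatures are constant precisely when the quaternionic K\"ahler angle of $V$ is constant.
\end{theorem}

\subsection{Gram matrices}\hfill

By a \emph{Gram space} we mean a Euclidean vector space $V$ with a real bilinear map $h\colon V\times V\to\H$ such that $h(w,v)=\overline{h(v,w)}$ and $\re h(v,w)=\langle v,w\rangle$. An \emph{isomorphism} is a real linear bijection that preserves $h$. In a direct sum, $h$ vanishes on pairs of vectors from different summands, and $V^l$ denotes the sum of $l$ copies of $V$. The \emph{Gram matrix} of $V$ in an orthonormal basis $v_1,\dots,v_k$ is the quaternionic Hermitian matrix $\Gamma=(h(v_i,v_j))$.

Every real subspace of $\H^n$ is a Gram space with $h(v,w)=\sum_r\bar v_rw_r$. We say that a Gram space \emph{embeds} in $\H^n$ if it is isomorphic to such a subspace.

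\begin{lemma}\label{lemma:gram}
\begin{enumerate}[{\rm (i)}]
\item A Gram space embeds in $\H^n$ if and only if its Gram matrix is positive semidefinite of rank at most $n$. In particular, $V^l$ embeds in $\H^n$ if and only if $V$ embeds in $\H^{\lfloor n/l\rfloor}$.
\item Every isomorphism between real subspaces of $\H^n$ extends to an element of $\Sp(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding amounts to a quaternionic $n\times k$ matrix $X$ with $X^*X=\Gamma$, whose columns are the images of the $v_i$. Hence (i) follows from the spectral theorem. If $f$ is an isomorphism as in (ii), the rule $\sum v_iq_i\mapsto\sum f(v_i)q_i$, with $q_i\in\H$, preserves $h$. It is therefore a well defined $\H$-linear isometry between the quaternionic spans of the two subspaces. We extend it by any $\H$-linear isometry between their orthogonal complements.
\end{proof}

\subsection{Quaternionic K\"ahler angle and a cubic invariant}\label{subsec:angle}\hfill

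Let $V$ be a real subspace of $\H^n$. Since $h(va,w)=\bar a\,h(v,w)$, we have
\begin{equation}\label{eq:P}
\langle P_av,w\rangle=\langle a,h(v,w)\rangle,\qquad a\in\im\H,\quad v,w\in V.
\end{equation}
This formula defines skew-symmetric operators $P_a$ on any Gram space. We put $P_i=P_{e_i}$. By~\eqref{eq:P}, an isomorphism is the same as a linear isometry that intertwines $P_1,P_2,P_3$. Likewise, if a subspace is invariant under the $P_i$, then so is its orthogonal complement, and $V$ is their direct sum as a Gram space.

For a unit vector $v\in V$ we define a symmetric endomorphism $\Omega(v)$ of $\im\H$, and we also define an endomorphism $\Sigma$ of $V$, by
\[
\langle\Omega(v)a,b\rangle=\langle P_av,P_bv\rangle,
\qquad
\Sigma=\frac16\sum_{\sigma\in S_3}\sgn(\sigma)P_{\sigma(1)}P_{\sigma(2)}P_{\sigma(3)}.
\]
Thus $V$ has constant quaternionic K\"ahler angle when the eigenvalues of $\Omega(v)$ do not depend on $v$. The operator $\Sigma$ is the value at $(e_1,e_2,e_3)$ of an alternating trilinear map, so any positively oriented orthonormal basis of $\im\H$ gives the same $\Sigma$.

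Let $T=(q,A)\in\Sp(1)\Sp(n)$, and mark with a prime the objects attached to $TV$. From $T(va)=(Tv)\,qa\bar q$ we obtain, on $V$,
\begin{equation}\label{eq:equivariance}
TP_a=P'_{qa\bar q}\,T,\qquad T\Sigma=\Sigma'T.
\end{equation}
Hence $\Omega'(Tv)$ is the conjugate of $\Omega(v)$ by the rotation $a\mapsto qa\bar q$, and every rotation of $\im\H$ has this form. It follows that protohomogeneous subspaces have constant quaternionic K\"ahler angle, and that this angle and $\tr\Sigma$ are invariant under congruence.

\section{Great sphere method}\label{sec:spheres}

In this section we show that, except in dimension $3$, the map $\Omega$ is constant as soon as its eigenvalues are. This is the main step of the proof.

\begin{proposition}\label{prop:constant}
Let $V\subset\H^n$ have constant quaternionic K\"ahler angle and dimension $k\neq 3$. Then $\Omega$ is constant on the unit sphere $\Sph^{k-1}$ of $V$.
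\end{proposition}

\begin{proof}
If $k\leq 2$, every skew-symmetric operator on $V$ is a multiple of an isometry, so $|P_av|$ does not depend on $v\in\Sph^{k-1}$. Assume then that $k\geq 4$.

A symmetric endomorphism of $\R^3$ is determined by its eigenvalues together with the eigenlines of those extreme eigenvalues that are simple. So let $\lambda$ be the largest or the smallest eigenvalue of $\Omega(v)$, and suppose that it is simple. It suffices to show that
\[
\ell\colon\Sph^{k-1}\to\R P^2,\qquad\ell(v)=\ker(\Omega(v)-\lambda\Id),
\]
is constant. This map is smooth, since the orthogonal projection onto $\ell(v)$ is a fixed polynomial in $\Omega(v)$.

Fix a non-zero $a\in\im\H$ and put $Q_a=\lambda|a|^2\Id+P_a^2$, a symmetric operator on $V$. For $v\in\Sph^{k-1}$ we have
\[
\langle Q_av,v\rangle=\lambda|a|^2-\langle\Omega(v)a,a\rangle.
\]
As $\lambda$ is extreme, the right-hand side does not change sign, and it vanishes exactly when $a\in\ell(v)$. Thus $Q_a$ is semidefinite, and
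\begin{equation}\label{eq:fibres}
\ell^{-1}(\R a)=\Sph^{k-1}\cap\ker Q_a.
\end{equation}
Let $r\in\{0,1,2\}$ be the maximal rank of $d\ell$, and let $U$ be the open set where it is attained. By the constant rank theorem, a fibre that meets $U$ does so in a submanifold of codimension~$r$. By~\eqref{eq:fibres}, $Q_a$ has rank $r$ whenever $\R a\in\ell(U)$.

Suppose that $r=1$. Then $\ell(U)$ contains two different lines $\R a$ and $\R b$. Their fibres are disjoint, so the hyperplanes $\ker Q_a$ and $\ker Q_b$ meet only at $0$. This is impossible for $k\geq 4$.

Suppose that $r=2$. Then $\ell(U)$ is open. The $3\times 3$ minors of $Q_a$ are polynomials in $a$ that vanish on a non-empty open set, and hence everywhere. Therefore $\dim\ker Q_a\geq k-2\geq 2$ for all $a$, and by~\eqref{eq:fibres} every fibre of $\ell$ is non-empty and connected. Since $\Sph^{k-1}$ is simply connected, $\ell$ lifts to a continuous map $\Sph^{k-1}\to\Sph^2$. The lift is constant on each fibre of~$\ell$, so its image $C$ contains exactly one point of each antipodal pair. Then $\Sph^2$ is the disjoint union of the compact sets $C$ and $-C$, which contradicts its connectedness.

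Hence $r=0$, and $\ell$ is constant.
\end{proof}

\section{Subspaces with constant quaternionic K\"ahler angle}\label{sec:normal}

We now introduce some Gram spaces of dimension at most $4$ and decide when they embed in $\H^m$. We then show that every subspace with constant quaternionic K\"ahler angle is a sum of them, and determine which sums are protohomogeneous.

\subsection{Low dimensional models}\hfill

For $t=(t_1,t_2,t_3)\in\R^3$, let $D_t$ be the real endomorphism of $\H$ with matrix $\diag(1,t_1,t_2,t_3)$ in the standard basis. We denote by $\H_t$ the Euclidean space $\H$ with the form
\[
h(x,y)=D_t(\bar xy).
\]
For $s\in\R$ we also consider the following subspaces, with the induced forms:
\[
\R\subset\H_{(0,0,0)},\qquad
\C_s=\R\oplus\R e_1\subset\H_{(s,0,0)},\qquad
\I_s=\im\H\subset\H_{(s,s,s)}.
\]
By~\eqref{eq:P}, their operators are
\begin{equation}\label{eq:models}
P_ix=t_i\,xe_i\quad\text{on }\H_t,
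\qquad\qquad
P_ax=s\,x\times a\quad\text{on }\I_s,
\end{equation}
where $\times$ is the cross product of $\im\H$. The first formula also applies to the invariant subspaces $\R$ and $\C_s$.

On $\H_t$ the $P_i$ anticommute and $e_3e_2e_1=1$, so $\Sigma=P_1P_2P_3=t_1t_2t_3\Id$. On $\I_s$ the product $P_1P_2P_3$ annihilates $e_1$ and $e_3$ and multiplies $e_2$ by $s^3$. The trace of a product of three skew-symmetric operators is alternating in the factors, so $\tr\Sigma=s^3$ on $\I_s$.

\begin{lemma}\label{lemma:embedding}
The following table gives the necessary and sufficient condition for each model to embed in $\H^m$.
\begin{center}
\small\upshape
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\hline
& $m\geq 4$ & $m=3$ & $m=2$ & $m=1$\\
\hline
$\H_t$, $t_1\geq t_2\geq|t_3|$ & $t_1+t_2-t_3\leq 1$ & $t_1+t_2-t_3=1$ & $t_1=1$, $t_2=t_3$ & $t=(1,1,1)$\\
$\C_s$, $s\geq 0$ & $s\leq 1$ & $s\leq 1$ & $s\leq 1$ & $s=1$\\
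$\I_s$ & $-\frac12\leq s\leq 1$ & $-\frac12\leq s\leq 1$ & $s\in\{-\frac12,1\}$ & $s=1$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The Gram matrix of $\H_t$ has entries $D_t(\bar e_ie_j)=\bar e_iM_{ij}e_j$, $0\leq i,j\leq 3$, where
\[
M=\begin{pmatrix}
1&t_1&t_2&t_3\\
t_1&1&t_3&t_2\\
t_2&t_3&1&t_1\\
t_3&t_2&t_1&1
\end{pmatrix}.
\]
It is thus conjugate to $M$ by the unitary matrix $\diag(e_0,e_1,e_2,e_3)$. The vectors $(1,1,1,1)$, $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$ are eigenvectors of $M$, with eigenvalues
\begin{align*}
\mu_0&=1+t_1+t_2+t_3,&\mu_1&=1+t_1-t_2-t_3,\\
\mu_2&=1-t_1+t_2-t_3,&\mu_3&=1-t_1-t_2+t_3.
\end{align*}
If $t_1\geq t_2\geq|t_3|$, then $\mu_0\geq\mu_1\geq\mu_2\geq\mu_3$. By Lemma~\ref{lemma:gram}, the condition is $\mu_3\geq 0$ for $m\geq 4$, and $\mu_m=\dots=\mu_3=0$ for $m\leq 3$. This is the first row.

In the same way, the Gram matrices of $\C_s$ and $\I_s$ are conjugate to the upper left $2\times 2$ block and the lower right $3\times 3$ block of $M$, with all off-diagonal entries equal to $s$. Their eigenvalues are $1+s$, $1-s$ and $1+2s$, $1-s$, $1-s$, respectively. This gives the other rows.
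\end{proof}

\begin{remark}
When all $\mu_i\geq 0$, an explicit embedding of $\H_t$, and so of its subspaces, is
\[
x\mapsto\tfrac12\bigl(\sqrt{\mu_0}\,x,\ \sqrt{\mu_1}\,xe_1,\ \sqrt{\mu_2}\,xe_2,\ \sqrt{\mu_3}\,xe_3\bigr).
\]
The tetrahedron defined by the inequalities $\mu_i\geq 0$ is familiar in quantum information theory, where it parametrizes the diagonal unital qubit channels~\cite{FA99}.
\end{remark}

\subsection{Normal forms}\hfill

The next result reduces every subspace with constant quaternionic K\"ahler angle to the models above.

\begin{proposition}\label{prop:normal}
A subspace $V\subset\H^n$ of dimension $k\geq 1$ has constant quaternionic K\"ahler angle if and only if it is congruent to a subspace isomorphic to one of the following:
\begin{enumerate}[{\rm (a)}]
\item $\R^k$, if $k\neq 3$ is odd;
\item $\C_s^{k/2}$ with $s\geq 0$, if $k\equiv 2\pmod 4$;
\item $\I_s$ with $s\in\R$, if $k=3$;
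\item $\H_{(c_1,c_2,c_3)}^{l_+}\oplus\H_{(c_1,c_2,-c_3)}^{l_-}$ with $c_1\geq c_2\geq c_3\geq 0$ and $l_++l_-=k/4$, if $k\equiv 0\pmod 4$. Here we take $l_-=0$ when $c_3=0$.
\end{enumerate}
The triple $(\cos\varphi_1,\cos\varphi_2,\cos\varphi_3)$ is $(0,0,0)$, $(s,0,0)$, $(|s|,|s|,0)$ and $(c_1,c_2,c_3)$, respectively. Two such subspaces are congruent if and only if they have the same normal form, with the same parameters.
\end{proposition}

\begin{proof}
Let $V$ have constant quaternionic K\"ahler angle.

Assume first that $k=3$, and identify $V$ isometrically with $\im\H$. Since $\im h$ is alternating, there is an endomorphism $B$ of $\im\H$ with $\im h(x,y)=-B(x\times y)$. If $x,y,z$ is an orthonormal basis, then~\eqref{eq:P} gives
\[
\tr\Omega(x)=|h(x,y)|^2+|h(x,z)|^2=|Bz|^2+|By|^2=\tr(B^{\top}B)-|Bx|^2.
\]
So $|Bx|$ is constant on the unit sphere, and $B$ is a multiple of an orthogonal map. As $\det(-\Id)=-1$, we can write $B=sR$ with $s\in\R$ and $R\in\SO(3)$. Then $\im h(x,y)=-s\,Rx\times Ry$. Since $\im(\bar xy)=-x\times y$ on $\im\H$, the map $R$ is an isomorphism from $V$ to $\I_s$.

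Now assume that $k\neq 3$. By Proposition~\ref{prop:constant} and~\eqref{eq:equivariance}, after a congruence we have $\Omega(v)=\diag(c_1^2,c_2^2,c_3^2)$ for all unit vectors $v\in V$, where $c_i=\cos\varphi_i$. By polarization, this is equivalent to
\begin{equation}\label{eq:clifford}
P_iP_j+P_jP_i=-2c_i^2\delta_{ij}\Id,\qquad i,j\in\{1,2,3\}.
\end{equation}
These relations pass to the orthogonal complement of an invariant subspace, so we can split off one summand at a time.

If $c_1=0$, all the $P_i$ vanish and $V\cong\R^k$. If $c_1>0=c_2$, then for any unit vector $v$ the orthonormal vectors $v$ and $P_1v/c_1$ span an invariant plane isomorphic to $\C_{c_1}$. Hence $V$ is a sum of copies of $\C_{c_1}$.

If $c_2>0$, then $I_1=P_1/c_1$ and $I_2=P_2/c_2$ are anticommuting orthogonal complex structures on $V$. They make $V$ a right $\H$-module, with
\[
v*e_1=I_1v,\qquad v*e_2=I_2v,\qquad v*e_3=I_2I_1v.
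\]
By~\eqref{eq:clifford}, the operator $E=I_1I_2P_3$ is symmetric, commutes with $I_1$ and $I_2$, and satisfies $E^2=c_3^2\Id$. Let $v$ be a unit eigenvector of $E$, with eigenvalue $t_3=\pm c_3$. On $v*\H$ we have $P_3=I_2I_1E=t_3I_2I_1$. Thus $v*\H$ is invariant, and by~\eqref{eq:models} the isometry $x\mapsto v*x$ is an isomorphism from $\H_{(c_1,c_2,t_3)}$ onto it. Hence $V$ is as in (d).

The isomorphisms $\R^2\cong\C_0$ and $\C_s^2\cong\H_{(s,0,0)}$, the second given by $(x,y)\mapsto x+e_2y$, let us regroup the summands in the cases with $c_2=0$. This yields (a), (b) or (d), according to the value of $k$.

Conversely, \eqref{eq:models} shows that the spaces in (a), (b) and (d) satisfy~\eqref{eq:clifford} with the stated cosines. For a unit vector $x\in\I_s$ it gives $|P_ax|^2=s^2(|a|^2-\langle a,x\rangle^2)$, so $\Omega(x)$ has eigenvalues $s^2,s^2,0$. Thus the angle is constant in all cases.

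Finally, subspaces with the same normal form are congruent by Lemma~\ref{lemma:gram}(ii). In the other direction, $k$ and the angle determine all the parameters except the sign of $s$ in (c) and, if $c_3>0$, the pair $(l_+,l_-)$ in (d). These are determined by the invariant $\tr\Sigma$, which equals $s^3$ in (c) and $4(l_+-l_-)c_1c_2c_3$ in (d).
\end{proof}

\subsection{Protohomogeneous subspaces}\hfill

We call a normal form \emph{mixed} if it is of type (d) with $l_+,l_-\geq 1$. Note that this requires $c_3>0$.

\begin{proposition}\label{prop:proto}
A subspace $V\subset\H^n$ with constant quaternionic K\"ahler angle is protohomogeneous if and only if its normal form is not mixed.
\end{proposition}

\begin{proof}
We may assume that $V$ is isomorphic to its normal form. If this is mixed, $\Sigma$ has the two distinct eigenvalues $\pm c_1c_2c_3$. By~\eqref{eq:equivariance} the stabilizer of $V$ preserves both eigenspaces, so it is not transitive on the unit sphere.

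If $V$ is isomorphic to $\R^l$, $\C_s^l$ or $\H_t^l$, then its form is $h(x,y)=D_t(\sum_r\bar x_ry_r)$ for a suitable~$t$. This form is preserved by $\mathsf{O}(l)$, $\mathsf{U}(l)$ or $\Sp(l)$, respectively. These groups are transitive on the unit sphere, and their elements extend to elements of $\Sp(n)$ by Lemma~\ref{lemma:gram}(ii).

It remains to consider an isomorphism $f\colon\I_s\to V$. Let $q\in\Sp(1)$. Since $D_{(s,s,s)}$ commutes with conjugation by $q$, we have
\[
h\bigl(f(qx\bar q),f(qy\bar q)\bigr)=q\,h\bigl(f(x),f(y)\bigr)\,\bar q=h\bigl(f(x)\bar q,f(y)\bar q\bigr).
\]
By Lemma~\ref{lemma:gram}(ii) there is $A\in\Sp(n)$ with $Af(x)\bar q=f(qx\bar q)$ for all $x$. Hence the stabilizer of $V$ induces every rotation of $V$.
\end{proof}

\section{Inhomogeneous isoparametric hypersurfaces}\label{sec:inhomogeneous}

In this section we list the mixed normal forms that embed in $\H^n$, and deduce Theorem~C. The subspaces that appear are those constructed in~\cite[Section~6]{DDR21}.

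\begin{corollary}\label{cor:nonproto}
The congruence classes of non-protohomogeneous subspaces of $\H^n$ with constant quaternionic K\"ahler angle correspond bijectively to the choices of an angle $(\varphi_1,\varphi_2,\varphi_3)\in\g{R}_4^-$ and of integers $l_+,l_-\geq 1$ with $4l_++dl_-\leq n$. Here $d=3$ if $\cos\varphi_1+\cos\varphi_2+\cos\varphi_3=1$, and $d=4$ otherwise. In particular, there are no such classes if $n\leq 6$, and uncountably many angles occur if $n\geq 7$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:normal} and~\ref{prop:proto}, these classes correspond to the mixed normal forms that embed in $\H^n$. Let $c_3>0$. By Lemma~\ref{lemma:embedding}, the Gram matrix of $\H_{(c_1,c_2,-c_3)}$ is positive semidefinite exactly when $c_1+c_2+c_3\leq 1$, and then its rank is $d$. In that case $c_1+c_2-c_3<1$, so the Gram matrix of $\H_{(c_1,c_2,c_3)}$ is positive definite. Now apply Lemma~\ref{lemma:gram}(i).
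\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $n\geq 7$ and let $V\subset\g{g}_\alpha$ be as in Corollary~\ref{cor:nonproto}. By Theorem~\ref{th:DD}, the tubes around $F_V$ form an isoparametric family with constant principal curvatures.

Suppose that one of the tubes is homogeneous. Then the identity component of the group of isometries preserving it acts with cohomogeneity one. Its orbits are the submanifolds parallel or focal to that tube, so $F_V$ is a singular orbit. The isotropy group at $o$ is therefore transitive on the unit sphere of the normal space $V$. Thus $V$ is protohomogeneous in the tangent space $\H^{n+1}$. This contradicts Proposition~\ref{prop:proto}, since the normal form of $V$ in $\H^{n+1}$ is still mixed.

An isometry that maps the family of $V$ to that of $V'$ maps the focal submanifold $F_V$ to $F_{V'}$. After composing with an element of $S_{V'}$ we may assume that it fixes $o$. Its differential is then an element of $\Sp(1)\Sp(n+1)$ taking $V$ to $V'$, so both subspaces have the same quaternionic K\"ahler angle. Since uncountably many angles occur, the theorem follows.
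\end{proof}

\section{Proofs of Theorems~A and~B}\label{sec:proofs}

It only remains to express Lemma~\ref{lemma:embedding} in terms of angles and to apply Theorem~\ref{th:BT}.

\begin{proof}[Proof of Theorem~A]
Protohomogeneous subspaces have constant quaternionic K\"ahler angle by~\S\ref{subsec:angle}. By Propositions~\ref{prop:normal} and~\ref{prop:proto}, $\mathcal{M}_{k,n}$ is thus in bijection with the $k$-dimensional normal forms that are not mixed and embed in $\H^n$. We find them using Lemmas~\ref{lemma:gram}(i) and~\ref{lemma:embedding}.
\begin{enumerate}[{\rm (1)}]
\item \emph{Case $k\equiv 0\pmod 4$.} The normal forms are $\H_t^{k/4}$ with $t_1\geq t_2\geq|t_3|$, and the cosines of the angles are $t_1,t_2,|t_3|$. We need $\H_t$ to embed in $\H^m$, where $m=\lfloor 4n/k\rfloor$. The four columns of Theorem~A correspond to $m\geq 4$, $m=3$, $m=2$ and $m=1$.

If $m\geq 4$, the condition is $t_1+t_2-t_3\leq 1$, which implies $t_1\leq 1$. The solutions with $t_3\geq 0$ give each angle in $\g{R}_4^+$ once, and those with $t_3<0$ give each angle in $\g{R}_4^-\subset\g{R}_4^+$ a second time.

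If $m=3$, the condition is $t_3=t_1+t_2-1$. It gives the angles in $\g{S}$, each of them once because $t_1$ and $t_2$ determine $t_3$.

If $m=2$ we get $t=(1,\cos\varphi,\cos\varphi)$ with $\varphi\in[0,\pi/2]$, and if $m=1$ we get $t=(1,1,1)$. The angles are $(0,\varphi,\varphi)$ and $(0,0,0)$, respectively.

\item \emph{Case $k\equiv 2\pmod 4$.} The normal forms are $\C_s^{k/2}$, with angle $(\varphi,\pi/2,\pi/2)$ where $\cos\varphi=s$. We need $\C_s$ to embed in $\H^{\lfloor 2n/k\rfloor}$. This allows every $s\in[0,1]$ if $k\leq n$, only $s=1$ if $n<k\leq 2n$, and no value if $k>2n$.

\item \emph{Case $k\neq 3$ odd.} The only normal form is $\R^k$, with angle $(\pi/2,\pi/2,\pi/2)$. Its Gram matrix is the identity, so it embeds exactly when $k\leq n$.

\item \emph{Case $k=3$.} The normal forms are $\I_s$, with angle $(\varphi,\varphi,\pi/2)$ where $\cos\varphi=|s|$. If $n\geq 3$, the values $s\in[0,1]$ give $\g{R}_3^+$, and the values $s\in[-1/2,0)$ give $\g{R}_3^-\subset\g{R}_3^+$ a second time. No integer $n$ satisfies $n<3\leq 4n/3$. The third column is $n=2$, where $s\in\{1,-1/2\}$ and so $\varphi\in\{0,\pi/3\}$. The last column is $n=1$, where $s=1$ and $\varphi=0$.\qedhere
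\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~B]
We go through the three parts of Theorem~\ref{th:BT}. If $V$ is a line, the connected groups $S_V\subset H_V$ both have the hypersurface $F_V$ as an orbit, so they have the same orbits. Hence part (i) contributes $N$ and the single element of $\mathcal{M}_{1,n}$. In part (ii), the point and $\C H^{n+1}$ are the singular orbits of $K$ and $\mathsf{SU}(1,n+1)$. For $1\leq l\leq n$, the submanifold $\H H^{n+1-l}$ is the singular orbit of $H_V$, where $V$ represents the only class in $\mathcal{M}_{4l,n}$ with angle $(0,0,0)$. For all the remaining classes in $\bigsqcup_k\mathcal{M}_{k,n}$, the orbit $F_V$ is singular and not totally geodesic. By part (iii), these classes correspond bijectively to the remaining actions.
\end{proof}

\end{document}
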